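\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\Rhom}{\operatorname{Rhom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}

\title{The center of a center: higher Hochschild cohomology\\ and the sphere spectrum}
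\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $E_n$ topological Hochschild cohomology of a ring spectrum is an $E_{n+1}$-ring spectrum, and so has a center of its own. We prove that for every $n\geq 1$ the center of $THC_{E_n}(H\ZZ)$ is the sphere spectrum, and that the same holds after $p$-completion for $H\ZZ/p$, $ku$, $ko$, and $tmf$. In particular, the $p$-complete sphere is the center of an $E_3$-ring spectrum with only two nonzero homotopy groups, both of order $p$. These results follow from a double centralizer theorem, in which $THC_{E_n}(H\ZZ/p)$ serves as a dualizing object for connective $E_{n+1}$-ring spectra. This gives a Koszul duality for Thom spectra, which in general have no augmentation to the sphere. We also prove that the twisted string topology spectrum $LG^{l(f)-TG}$ of a simply connected compact Lie group has the sphere as its center, for every twisting $f$. Klang asked whether her equivalence $THC_{E_n}(A)\simeq\Map(X_+,A)$ for Thom spectra respects $E_{n+1}$ structures. We show that it does not: for $H\ZZ/p$, $H\ZZ_{(p)}$, $MO$, $MU$, and the Ravenel spectra, the two sides are inequivalent $E_{n+1}$-ring spectra.
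\end{abstract}

\section{Introduction}
This paper concerns the multiplicative structure of higher topological Hochschild cohomology. For an $E_n$-ring spectrum $A$, the spectrum $THC_{E_n}(A)$ is the center of $A$, that is, the universal $E_{n+1}$-ring spectrum over which $A$ is an algebra. Its $E_{n+1}$ structure governs the deformations of $A$, and for $A=\Sigma^\infty_+\Omega^nM$ it encodes the string topology of the manifold $M$. The underlying spectrum is often easy to describe, but the $E_{n+1}$ structure is much less accessible.

The center of an ordinary ring is commutative, so passing to the center a second time changes nothing. For ring spectra the second center is a new invariant, which measures how far the first is from being commutative. We will show that in the basic examples it is as small as it can be: it is the sphere spectrum. This happens even when $A$ is a discrete ring. The homotopy groups of $THC(H\ZZ)$ are the Mac Lane cohomology groups of the integers \cite{FP}, and lie in nonpositive degrees. Nevertheless, its $E_2$ structure recovers all of the stable homotopy groups of spheres.

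\paragraph{Previous work.} In \cite{Kla}, Klang uses factorization homology to describe the center of an $E_n$ Thom spectrum $A=\Omega^nX^{\Omega^nf}$ as the sections of a parametrized spectrum over $X$. When $X$ is a closed manifold and $n=1$, this puts an $E_2$ structure on a twisted string topology spectrum $LX^{l(f)-TX}$. When $f$ is an $E_1$-map, she obtains an equivalence of spectra $THC_{E_n}(A)\simeq\Map(X_+,A)$. Both sides are then $E_{n+1}$-ring spectra, and she asks whether the two structures agree (Remark 5.14 of \cite{Kla}).

The principle that the center of a center should be trivial was put forward by Kong and Wen \cite{KW}, as a counterpart to the fact that the boundary of a boundary is empty; see also \cite{KWZ}. Its prototype is M\"uger's theorem that the Drinfeld center of a spherical fusion category is modular \cite{Mug1}, and modular categories satisfy a double centralizer theorem \cite{Mug2}. For commutative algebras in characteristic zero, To\"en identifies the center with shifted polyvector fields \cite{Toe}. These are the functions on a shifted cotangent bundle, which suggests a similar nondegeneracy. None of this applies to $S\to H\ZZ$, since $H\ZZ$ is not a dualizable spectrum and no formality theorem is available.

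The closest results over the sphere are for $n=0$, where the center of $A$ is its endomorphism ring, and double centralizers are completions; see Dwyer, Greenlees, and Iyengar \cite{DGI}. For $E_n$-algebras which are augmented over the base ring, double centralizers are the subject of Koszul duality, developed by Lurie \cite{DAGX}, Ayala and Francis \cite{AF}, and Heuts \cite{Heu}.

\paragraph{Summary of results.} Our main calculation is the following (Corollary \ref{cor-center}). We write $S$ for the sphere spectrum, and a subscript $p$ denotes $p$-completion.

\paragraph{Theorem.} For every $n\geq1$, the unit map is an equivalence
$$S\simeq THC_{E_{n+1}}\big(THC_{E_n}(H\ZZ)\big).$$
If $A$ is one of $H\ZZ/p$, $H\ZZ_p$, $ku_p$, $ko_p$, or $tmf_p$, then
$$S_p\simeq THC_{E_{n+1}}\big(THC_{E_n}(A)\big).$$

\medskip
From the description of $H\ZZ/p$ as a Thom spectrum over $\Omega^2S^3$, Klang deduces that $THC_{E_2}(H\ZZ/p)\simeq\Map(S^3_+,H\ZZ/p)$ as spectra. This gives:

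\paragraph{Corollary.} The $p$-complete sphere is the center of an $E_3$-ring spectrum whose only nonzero homotopy groups are $\pi_0=\pi_{-3}=\ZZ/p$.

\medskip
The theorem is the case of the sphere in a general duality (Theorem \ref{thm-main}), which we state here for $H\ZZ/p$. Let $Z=THC_{E_n}(H\ZZ/p)$. For a map of $E_{n+1}$-ring spectra $R\to Z$, let $R^!\to Z$ denote its centralizer.

\paragraph{Theorem.} Let $R$ be a connective, $p$-complete $E_{n+1}$-ring spectrum of finite type, with $\pi_0R$ a nonzero quotient of $\ZZ_p$. Then $R$ has an essentially unique map to $Z$, and $R\simeq R^{!!}$. The contravariant functor $R\mapsto R^!$ embeds the $\infty$-category of such $R$ fully faithfully into $E_{n+1}$-ring spectra over $Z$.

\medskip
This applies to Thom spectra of $(n+1)$-fold loop maps. The dual of a Thom spectrum over $\Omega^{n+1}X$ is a spectrum of twisted cochains on $X$ with coefficients in $Z$ (Corollary \ref{cor-thom}).

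We also treat centers of noncommutative Thom spectra (Theorem \ref{thm-lie}):

\paragraph{Theorem.} Let $G$ be a simply connected compact Lie group, and let $f:G\to B^2GL_1(S)$ be any pointed map. The center of the $E_2$-ring spectrum $THC(\Omega G^{\Omega f})\simeq LG^{l(f)-TG}$ is $S$.

\medskip
Finally, we answer Klang's question in the negative (Corollary \ref{cor-question}). For this we also show that the higher Deligne conjecture is sharp for \emph{every} commutative ring spectrum $A$: the $E_{n+1}$ structure on $THC_{E_n}(A)$ extends to an $E_{n+2}$ structure only if $THC_{E_n}(A)\simeq A$.

Our calculations of second centers need finiteness hypotheses. We do not determine the center of $THC_{E_n}(MU)$, or that of the string topology spectrum of a general manifold.

\paragraph{Methods.} If $A$ is commutative, there is an $E_{n+1}$-map $A\to Z=THC_{E_n}(A)$. We show that $A$ is its own centralizer in $Z$. It follows that the centralizer in $Z$ of an augmented $A$-algebra, although it is formed over the sphere, is simply its Koszul dual over $A$. Each term of the Adams resolution $A^{\wedge\bullet+1}$ of the sphere is an augmented $A$-algebra. A connectivity estimate for the factorization homology $\int_{S^n\times\mathbb R}A$ shows that $Z$ is the geometric realization of the Koszul duals of these terms. Taking centralizers again, and applying Lurie's biduality theorem, returns the Adams resolution.

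\paragraph{Structure of the paper.} Section 2 recalls what we need about centralizers and Koszul duality. Section 3 studies centralizers in the center of an arbitrary commutative ring spectrum, and gives a criterion for a double centralizer to be an Adams completion (Theorem \ref{thm-criterion}). In Section 4 we verify the criterion for regular connective ring spectra, and deduce the double centralizer theorem. In Section 5 we verify it for the cochains on a Lie group, apply this to twisted string topology, and return to Klang's question.

\section{Preliminaries}
We work with $\infty$-categories, and all constructions are derived. Fix a commutative ring spectrum $k$, write $\otimes$ for the smash product over $k$, and write $\Alg_m(k)$ for the symmetric monoidal $\infty$-category of $E_m$-$k$-algebras. Gradings are homological.

\subsection{Centralizers and centers}
For $B\in\Alg_m(k)$, let $U(B)=\int_{S^{m-1}\times\mathbb R}B$. The functor $U$ is symmetric monoidal, and left $U(B)$-modules are the same as $E_m$-$B$-modules (Proposition 3.16 of \cite{Fra}). If $B$ is commutative, then $U(B)$ is the tensor $S^{m-1}\otimes B$ in commutative $k$-algebras.

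\begin{defn}
The centralizer of a map $g:B\to Z$ in $\Alg_m(k)$ is the $E_m$-$k$-algebra which represents the functor
$$E\longmapsto\Map(E\otimes B,Z)\times_{\Map(B,Z)}\{g\}.$$
The centralizer of the identity map of $B$ is its center, $THC_{E_m}(B/k)$. We omit $k$ when $k=S$, and we omit $E_m$ when $m=1$.
\end{defn}

We use the following results from Section 5.3.1 of \cite{HA}, along with the additivity theorem $\Alg_{m+1}(k)\simeq\Alg_1(\Alg_m(k))$.

\begin{thm}[Lurie]\label{thm-lurie}
\begin{enumerate}
\item The centralizer of $B\to Z$ exists, and its underlying $k$-module is naturally equivalent to $\Rhom_{U(B)}(B,Z)$.
\item The center of $B\in\Alg_m(k)$ is an $E_{m+1}$-$k$-algebra. For $D\in\Alg_{m+1}(k)$, the space of maps $D\to THC_{E_m}(B/k)$ is the space of left $D$-module structures on the object $B$ of $\Alg_m(k)$.
\end{enumerate}
\end{thm}

Fix $Z\in\Alg_m(k)$, and denote the centralizer of $B\to Z$ by $B^!$. Restricting the universal map $B^!\otimes B\to Z$ makes $B^!$ an algebra over $Z$. For two algebras $E$ and $B$ over $Z$, a \emph{pairing} is a map $E\otimes B\to Z$ together with identifications of its restrictions to $E$ and to $B$ with the given maps. By definition,
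$$\Map_{/Z}(E,B^!)\simeq\{\text{pairings of $E$ and $B$}\}\simeq\Map_{/Z}(B,E^!).$$
Thus $(-)^!$ is a contravariant functor on $\Alg_m(k)_{/Z}$ which is adjoint to itself. It takes colimits to limits, and there is a natural map $\eta_B:B\to B^{!!}$ classifying the universal pairing. Note that
$$k^!=Z,\qquad k^{!!}=THC_{E_m}(Z/k).$$

\begin{lem}\label{lem-local}
Let $F$ be a spectrum, and suppose that $Z$ is $F$-local. If $B\to B'$ is a map of algebras over $Z$ which is an $F$-equivalence, then $B'^!\to B^!$ is an equivalence.
\end{lem}
\begin{proof}
For every $E$, the map $E\otimes B\to E\otimes B'$ is an $F$-equivalence. Since $F$-localization is compatible with smash products, an $F$-equivalence of algebras induces an equivalence on spaces of algebra maps into $Z$. So $B^!$ and $B'^!$ represent the same functor.
\end{proof}

\begin{rem}\label{rem-base}
For the same reason, centralizers in a $p$-complete algebra are the same whether they are formed over $S$, over $S_p$, or in $p$-complete spectra. The same goes for centers of $p$-complete algebras, and the analogous statements hold $p$-locally.
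\end{rem}

\subsection{Koszul duality}
\begin{defn}
Let $A$ be a commutative ring spectrum, and let $B$ be an augmented $E_m$-$A$-algebra, with augmentation ideal $\bar B$. Its Koszul dual $\DD_AB$ is the centralizer of the augmentation $B\to A$, formed in $\Alg_m(A)$. It is again an augmented $E_m$-$A$-algebra. We call $B$ \emph{reflexive} if the map $\eta^A_B:B\to\DD_A\DD_AB$ is an equivalence.
\end{defn}

The underlying module of $\DD_AB$ is $\Rhom_A(\Br^mB,A)$, where $\Br^m$ is the iterated bar construction over $A$ (Section 5.2.5 of \cite{HA}). Recall that $\Br B=A\otimes_BA$ has an exhaustive filtration with quotients $(\Sigma\bar B)^{\otimes j}$, $j\geq0$.

\begin{thm}[Lurie, Theorem 4.4.5 of \cite{DAGX}]\label{thm-bidual}
Let $B$ be an augmented $E_m$-algebra over a field. If each $\pi_i\bar B$ is finite-dimensional, and $\pi_i\bar B=0$ for $i>-m$, then $B$ is reflexive.
\end{thm}

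\begin{lem}\label{lem-basechange}
Let $A\to A'$ be a map of commutative ring spectra such that $A'$ is a perfect $A$-module. For every augmented $E_m$-$A$-algebra $B$, the map $\eta^A_B\otimes_AA'$ is equivalent to $\eta^{A'}_{B\otimes_AA'}$.
\end{lem}
\begin{proof}
The base change of the universal pairing is classified by a map $(\DD_AB)\otimes_AA'\to\DD_{A'}(B\otimes_AA')$. On underlying modules this is
$$\Rhom_A(\Br^mB,A)\otimes_AA'\to\Rhom_A(\Br^mB,A'),$$
which is an equivalence because $A'$ is perfect. So base change preserves universal pairings. Apply this to $B$ and to $\DD_AB$.
\end{proof}

\section{Centralizers in the center of a commutative ring spectrum}
In this section, we relate centralizers in higher Hochschild cohomology to Koszul duals and to Adams resolutions. Let $A$ be a commutative $k$-algebra, let $n\geq1$, and put
$$m=n+1,\qquad Z=THC_{E_n}(A/k)\in\Alg_m(k).$$
The action of $A$ on itself is classified by an $E_m$-map $\iota:A\to Z$. Evaluation at the unit gives a map of $k$-modules $Z\to A$ with $A\to Z\to A$ the identity. We regard any algebra with a map to $A$ as an algebra over $Z$ via $\iota$, and $(-)^!$ denotes the centralizer in $Z$, formed over $k$.

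The next lemma is an analogue of the fact that a symmetric fusion category is its own centralizer in its Drinfeld center; see \cite{DGNO}.

\begin{lem}\label{lem-key}
For every $D\in\Alg_m(A)$, composition with $\iota$ is an equivalence
$$\Map_{\Alg_m(A)}(D,A)\xrightarrow{\ \sim\ }\Map_{\Alg_m(k)_{A/}}(D,Z).$$
\end{lem}
\begin{proof}
Let $\mathcal C=\Alg_n(k)$ and $\mathcal C_A=\Alg_n(A)$, and view $D$ as an associative algebra in $\mathcal C_A$. The forgetful functor $\mathcal C_A\to\mathcal C$ is lax symmetric monoidal, so it induces a functor
\begin{equation}\label{eq-modules}
\LMod_D(\mathcal C_A)\to\LMod_D(\mathcal C)
\end{equation}
over $\mathcal C$. On both sides, the forgetful functor to $\mathcal C$ is conservative and preserves geometric realizations. The left adjoints send $Y$ to $D\otimes_A(A\otimes Y)$ and to $D\otimes Y$, and \eqref{eq-modules} identifies these. By the Barr--Beck theorem, \eqref{eq-modules} is an equivalence. In particular, taking $D=A$ gives $\mathcal C_A\simeq\LMod_A(\mathcal C)$.

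By Theorem \ref{thm-lurie}, the space of maps $D\to Z$ under $A$ is the space of left $D$-module structures on $A\in\mathcal C$ which extend its left $A$-module structure. By the above, this is the space of left $D$-module structures on $A\in\mathcal C_A$. By Theorem \ref{thm-lurie} over the base $A$, it is the space of $E_m$-$A$-algebra maps from $D$ to $THC_{E_n}(A/A)=A$. This equivalence is natural in $D$ and takes $id_A$ to $\iota$, so it is composition with $\iota$.
\end{proof}

\begin{prop}\label{prop-koszul}
Let $B$ be an augmented $E_m$-$A$-algebra. Then $B^!\simeq\DD_AB$ as algebras over $Z$, and $\eta_B:B\to B^{!!}$ is an equivalence if and only if $B$ is reflexive. In particular, $A^!\simeq A$.
\end{prop}
\begin{proof}
Let $E\in\Alg_m(k)$, and apply Lemma \ref{lem-key} to the $A$-algebras $E\otimes B=(E\otimes A)\otimes_AB$ and $B$. We find that the space of maps $E\otimes B\to Z$ under $B$ is
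$$\Map_{\Alg_m(A)_{B/}}\big((E\otimes A)\otimes_AB,A\big)\simeq\Map_{\Alg_m(A)}(E\otimes A,\DD_AB)\simeq\Map_{\Alg_m(k)}(E,\DD_AB).$$
Hence $B^!\simeq\DD_AB$, and the universal pairing is the composite
$$\DD_AB\otimes B\to\DD_AB\otimes_AB\to A\xrightarrow{\ \iota\ }Z.$$
Its restriction to $\DD_AB$ is the augmentation followed by $\iota$. We can therefore apply the same argument to $\DD_AB$, obtaining $B^{!!}\simeq\DD_A\DD_AB$. The maps $\eta_B$ and $\eta^A_B$ both classify the pairing displayed above, so they agree.
\end{proof}

This already shows that the $E_{n+1}$ structure on $Z$ cannot be improved.

\begin{cor}\label{cor-sharp}
If the $E_{n+1}$-$k$-algebra structure on $Z$ extends to an $E_{n+2}$ structure, then $\iota:A\to Z$ is an equivalence.
\end{cor}
\begin{proof}
An $E_{n+2}$ structure makes the multiplication $Z\otimes Z\to Z$ a pairing of $id_Z$ with itself. Restricting along $\iota$ gives a pairing of $Z$ and $A$, and hence a map $Z\to A^!\simeq A$ over $Z$. So $\iota$ has a section as well as a retraction.
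\end{proof}

Now let $R\to A$ be any map in $\Alg_m(k)$. Since $A$ is commutative, $\Alg_m(k)_{/A}$ is symmetric monoidal, and its terminal object $A$ is a commutative algebra in it. We can thus form the Adams resolution
$$R\to B^\bullet,\qquad B^s=R\otimes A^{\otimes s+1},$$
as a coaugmented cosimplicial object of $\Alg_m(k)_{/A}$. The last tensor factor makes each $B^s$ an augmented $E_m$-$A$-algebra. The cosimplicial structure maps are not all $A$-linear. They do induce maps on the centralizers $(B^s)^!$, however, and this is the point of Proposition \ref{prop-koszul}.

To describe the resulting simplicial object, put
$$V=\int_{S^n\times\mathbb R}A=S^n\otimes A,\qquad I=\operatorname{fib}(V\to A),\qquad N(R)=V\otimes_{U(R)}R.$$
Here $V$ is $U(A)$ for $A$ viewed as an $E_m$-algebra, so $\iota$ makes $Z$ a $V$-module. We write $I^s$ for the $s$-fold tensor power of $I$ over $V$.

\begin{lem}\label{lem-resolution}
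The cofiber of the map $|(B^\bullet)^!|\to R^!$ is
$$\colim_s\ \Rhom_V\big(I^s\otimes_VN(R),Z\big).$$
\end{lem}
\begin{proof}
For any $B\to A$, the action of $U(B)$ on $Z$ is restricted from $V$. So Theorem \ref{thm-lurie} gives a natural equivalence
$$B^!\simeq\Rhom_{U(B)}(B,Z)\simeq\Rhom_V(N(B),Z).$$
The functor $N:\Alg_m(k)_{/A}\to\Mod_V$ is symmetric monoidal, because $U$ is, and $N(A)=A$. It therefore carries $R\to B^\bullet$ to the Adams resolution of the $V$-module $N(R)$ with respect to the $V$-algebra $A$. The fiber of the map from $N(R)$ to the partial totalization $\Tot_sN(B^\bullet)$ is $I^{s+1}\otimes_VN(R)$ (Proposition 2.14 of \cite{MNN}). Partial totalizations are finite limits, so $\Rhom_V(\Tot_sN(B^\bullet),Z)$ is the $s$-skeleton of $|(B^\bullet)^!|$. Now pass to the colimit over $s$.
\end{proof}

\begin{thm}\label{thm-criterion}
Let $F$ be a finite spectrum such that $A$ is $F$-local. Suppose that
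\begin{enumerate}
\item each $B^s=R\otimes A^{\otimes s+1}$ is a reflexive $E_m$-$A$-algebra, and
\item $\colim_s\Rhom_V(I^s\otimes_VN(R),Z\wedge F)\simeq0$.
\end{enumerate}
Then $R^{!!}\simeq\Tot(R\otimes A^{\otimes\bullet+1})$ as algebras under $R$.
\end{thm}
\begin{proof}
Geometric realizations and totalizations in $\Alg_m(k)_{/Z}$ are computed on underlying modules. By Lemma \ref{lem-resolution} and (2), the map $|(B^\bullet)^!|\to R^!$ is an $F$-equivalence. By Theorem \ref{thm-lurie}, $Z$ is a limit of function spectra with target $A$, so it is $F$-local. Lemma \ref{lem-local} now gives the first of the equivalences
$$R^{!!}\xrightarrow{\ \sim\ }|(B^\bullet)^!|^!\simeq\Tot\,(B^\bullet)^{!!}\xleftarrow{\ \sim\ }\Tot B^\bullet.$$
The second holds because $(-)^!$ takes colimits to limits. The third is $\Tot(\eta_{B^\bullet})$, which is an equivalence by (1) and Proposition \ref{prop-koszul}. All three are maps under $R$, by the naturality of $\eta$.
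\end{proof}

\section{The double centralizer theorem}
In this section, we verify the hypotheses of Theorem \ref{thm-criterion} for connective ring spectra. We begin by extending Theorem \ref{thm-bidual} from fields to regular ring spectra.

\begin{prop}\label{prop-reflexive}
Let $A$ be a connective commutative ring spectrum such that $\Lambda=\pi_0A$ is a principal ideal domain (possibly a field) and $H\Lambda$ is a perfect $A$-module. Let $B$ be an augmented $E_m$-$A$-algebra with $\pi_i\bar B=0$ for $i\leq0$, such that each $\pi_i(B\otimes_AH\Lambda)$ is a finitely generated $\Lambda$-module. Then $B$ is reflexive.
\end{prop}
\begin{proof}
Suppose first that $A=H\Lambda$. Say that a module has type $(\geq c)$, respectively $(\leq c)$, if it is represented by a complex of finitely generated free $\Lambda$-modules in that range of degrees. Equivalently, its homotopy groups are finitely generated and vanish outside the range, and in the second case $\pi_c$ is free. Each type is closed under extensions. Tensor products add the bounds $c$, and duality exchanges $(\geq c)$ with $(\leq-c)$.

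If an augmentation ideal has type $(\geq c)$ with $c\geq0$, or type $(\leq c)$ with $c\leq-2$, then only finitely many quotients in the filtration of the bar construction contribute to each homotopy group. So the augmentation ideal of the bar construction has type $(\geq c+1)$, respectively $(\leq c+1)$. It follows that the augmentation ideals of
$$B,\qquad\Br^mB,\qquad\DD_AB,\qquad\Br^m\DD_AB,\qquad\DD_A\DD_AB$$
have types $(\geq1)$, $(\geq m+1)$, $(\leq-m-1)$, $(\leq-1)$, and $(\geq1)$, in that order.

Suppose that $\Lambda$ is a field. Then $\DD_AB$ is reflexive by Theorem \ref{thm-bidual}. By the triangle identity for the adjunction, $\DD_A(\eta^A_B)$ is an equivalence, and hence so is $\Br^m(\eta^A_B)$. On algebras with augmentation ideal of type $(\geq1)$, the bar construction detects equivalences. Indeed, if the cofiber of a map has its lowest homotopy group in degree $i$, then the filtration shows that the cofiber of the map of bar constructions has its lowest homotopy group in degree $i+1$. So $B$ is reflexive.

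If $\Lambda$ is a principal ideal domain, we have seen that the cofiber of $\eta^A_B$ has finitely generated homotopy groups. By Lemma \ref{lem-basechange} and the case of a field, this cofiber vanishes after base change to $\Lambda/\mathfrak m$ for every maximal ideal $\mathfrak m$. It is therefore zero.

For general $A$, Lemma \ref{lem-basechange} now shows that the cofiber $C$ of $\eta^A_B$ satisfies $C\otimes_AH\Lambda\simeq0$. Every bounded below $A$-module is $H\Lambda$-local in $\Mod_A$, being the limit of its Postnikov tower. So $B$ and $A$ are local, and so is $\DD_A\DD_AB$, which is a function module with target $A$. Thus $C$ is both local and acyclic, and $C\simeq0$.
\end{proof}

Let $k$ be one of $S$, $S_{(p)}$, or $S_p$. A connective $k$-module has \emph{finite type} if its homotopy groups are finitely generated over $\pi_0k$, or equivalently if it has a cell structure with finitely many cells in each dimension. Such modules are closed under $\otimes$, and tensoring with one of them preserves products and sequential limits of uniformly bounded below modules.

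\begin{defn}
A connective commutative $k$-algebra $A$ of finite type is \emph{admissible} if:
\begin{enumerate}
\item $\pi_0A=\pi_0k$, or else $k=S_p$ and $\pi_0A=\ZZ/p$;
\item $H\pi_0A$ is a perfect $A$-module;
\item there is a finite spectrum $F$ such that $A$ is $F$-local and $\pi_*(A\wedge F)$ is bounded above.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex-admissible}
Taking $F=S$, we see that $H\ZZ$ is admissible over $S$, that $H\ZZ_{(p)}$ is admissible over $S_{(p)}$, and that $H\ZZ_p$ and $H\ZZ/p$ are admissible over $S_p$.

The spectra $ku_p$, $ko_p$, and $tmf_p$ are admissible over $S_p$. Condition (2) is their regularity, proved by Barwick and Lawson \cite{BL}. They are fp-spectra in the sense of \cite{MR} (for $tmf$, see \cite{Mat}), so there is a finite spectrum $F$ with nonzero mod $p$ homology such that $\pi_*(A\wedge F)$ is finite. By the K\"unneth theorem, an $F$-acyclic spectrum has zero mod $p$ homology. Hence every connective $p$-complete spectrum is $F$-local.
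\end{ex}

\begin{thm}\label{thm-main}
Let $A$ be an admissible $k$-algebra, let $n\geq1$, and let $Z=THC_{E_n}(A)$. Let $R\to A$ be a map of $E_{n+1}$-$k$-algebras, where $R$ is connective of finite type and $\pi_0k\to\pi_0R$ is surjective. Then $R$ is its own double centralizer in $Z$:
$$\eta_R:R\xrightarrow{\ \sim\ }R^{!!}.$$
\end{thm}
\begin{proof}
By Remark \ref{rem-base}, we may form centers and centralizers over $k$. We check the hypotheses of Theorem \ref{thm-criterion}. Let $\Lambda=\pi_0A$.

The maps $\pi_0k\to\pi_0R\to\Lambda$ are surjective, so $\pi_0B^s=\Lambda$. Hence the augmentation ideal of $B^s$ has homotopy in positive degrees. The module $B^s\otimes_AH\Lambda=R\otimes A^{\otimes s}\otimes H\Lambda$ has finite type. So $B^s$ is reflexive by Proposition \ref{prop-reflexive}.

Choose $c$ with $\pi_i(A\wedge F)=0$ for $i>c$. We have
$$Z\wedge F\simeq\Rhom_{S^{n-1}\otimes A}(A,A\wedge F),$$
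and $A$ is a connective module over a connective ring, so $\pi_i(Z\wedge F)=0$ for $i>c$ as well. The map $V=S^n\otimes A\to A$ has a section, and it is an isomorphism on $\pi_0$ because $S^n$ is connected. Thus $I$ has homotopy in degrees $\geq1$. As $V$ and $N(R)$ are connective, $I^s\otimes_VN(R)$ has homotopy in degrees $\geq s$. Therefore
$$\pi_i\Rhom_V\big(I^s\otimes_VN(R),Z\wedge F\big)=0\quad\text{for }i>c-s,$$
and the colimit over $s$ vanishes.

By Theorem \ref{thm-criterion}, it remains to see that the Adams resolution of $R$ converges. The $k$-modules $Y$ for which $Y\to\Tot(Y\otimes A^{\otimes\bullet+1})$ is an equivalence form a thick subcategory. It contains all $A$-modules, and so all $H\Lambda$-modules. Since $A$ has finite type, it is closed under limits of uniformly bounded below towers. It therefore contains $HM$ for each finitely generated $\pi_0k$-module $M$; when $\Lambda=\ZZ/p$, use $HM=\lim_jH(M/p^j)$. So it contains the Postnikov sections of $R$, and then $R$ itself.
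\end{proof}

\subsection{Calculations}
Taking $R=k$ in Theorem \ref{thm-main} gives the center of the center.

\begin{cor}\label{cor-center}
If $A$ is an admissible $k$-algebra and $n\geq1$, the unit map
$$k\to THC_{E_{n+1}}\big(THC_{E_n}(A)\big)$$
is an equivalence. Thus this spectrum is $S$ for $A=H\ZZ$, it is $S_{(p)}$ for $A=H\ZZ_{(p)}$, and it is $S_p$ for $A=H\ZZ/p$, $H\ZZ_p$, $ku_p$, $ko_p$, and $tmf_p$.
\end{cor}

By Proposition 5.15 of \cite{Kla}, the spectrum $THC_{E_2}(H\ZZ/p)$ is $H\ZZ/p\vee\Sigma^{-3}H\ZZ/p$. This is the $E_3$-ring spectrum with center $S_p$ mentioned in the introduction.

The map $\iota$ makes $THC_{E_n}(A)$ an $E_n$-$A$-algebra. In contrast, the full $E_{n+1}$ structure has no such linearity:

\begin{cor}
Let $A$ be admissible. If the $E_{n+1}$ structure on $Z=THC_{E_n}(A)$ lifts to an $E_{n+1}$-algebra structure over a commutative ring spectrum $T$, then there is a ring map $T\to k$. In particular, there is no such lift over $H\ZZ$ or $MU$, and the $E_2$-ring spectra $THC(H\ZZ)$ and $THC(H\ZZ/p)$ do not come from $E_2$-algebras in chain complexes.
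\end{cor}
\begin{proof}
The action $T\wedge Z\to Z$ is an $E_{n+1}$-map under $Z$, so it is classified by a ring map from $T$ to the center of $Z$, which is $k$. The map $\pi_*S\to\pi_*k$ is nonzero in some odd degree, so it cannot factor through $\pi_*H\ZZ$ or $\pi_*MU$.
\end{proof}

Let $\mathcal R\subset\Alg_{n+1}(S_p)$ be the full subcategory of connective algebras of finite type whose $\pi_0$ is a nonzero quotient of $\ZZ_p$.

\begin{cor}\label{cor-embedding}
Let $Z=THC_{E_n}(H\ZZ/p)$. Each $R\in\mathcal R$ has a contractible space of maps to $Z$, and $R\mapsto R^!$ is a fully faithful functor
$$\mathcal R^{op}\to\Alg_{n+1}(S_p)_{/Z}.$$
The spectrum $R^!$ is an $H\ZZ/p$-module with homotopy in nonpositive degrees.
\end{cor}
\begin{proof}
By Theorem \ref{thm-lurie}, $\iota$ exhibits $H\ZZ/p$ as the connective cover of $Z$. So $\Map(R,Z)\simeq\Map(R,H\ZZ/p)$, which is the one-point set of ring maps $\pi_0R\to\ZZ/p$. For $R,R'\in\mathcal R$, Theorem \ref{thm-main} gives
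$$\Map_{/Z}(R'^!,R^!)\simeq\Map_{/Z}(R,R'^{!!})\simeq\Map_{/Z}(R,R')\simeq\Map(R,R').$$
The last claim follows from $R^!\simeq\Rhom_V(N(R),Z)$, since $V$ is a connective commutative $H\ZZ/p$-algebra and $N(R)$ is connective.
\end{proof}

For Thom spectra, the dual is a twisted form of cochains.

\begin{cor}\label{cor-thom}
Let $X$ be an $(n+1)$-connected pointed space of finite type, and let $f:X\to B^{n+2}GL_1(S_p)$ be a pointed map. Let $R$ be the Thom spectrum of $\Omega^{n+1}f$, and suppose that $R\neq0$. Then $R\in\mathcal R$, and its centralizer in $Z=THC_{E_n}(H\ZZ/p)$ has underlying spectrum
$$R^!\simeq\Rhom_{\Sigma^\infty_+\Omega X}(S,Z),$$
the spectrum of sections of a parametrized spectrum over $X$ with fiber $Z$. The centralizer of $R^!\to Z$ is $R$.
\end{cor}
\begin{proof}
The space $\Omega^{n+1}X$ is connected and has finitely generated homology groups, so $R\in\mathcal R$. The proof of Theorem 5.7 of \cite{Kla} gives an equivalence of $U(R)$-modules $R\simeq U(R)\wedge_{\Sigma^\infty_+\Omega X}S$. The formula follows from Theorem \ref{thm-lurie}, and the last claim is Theorem \ref{thm-main}.
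\end{proof}

\section{Centers in twisted string topology}
In this section, $G$ is a simply connected compact Lie group, and $f:G\to B^2GL_1(S)$ is a pointed map. Recall that $G$ is $2$-connected. The Thom spectrum $T=\Omega G^{\Omega f}$ is an $E_1$-ring spectrum, and $THC(T)\simeq LG^{l(f)-TG}$ by Corollary 5.8 of \cite{Kla}. Although $T$ is not commutative, over a field it has the same center as a commutative algebra, to which we can apply Section 3. For a field $K$, we abbreviate $HK$ to $K$.

\begin{prop}\label{prop-cochains}
Let $K$ be a field and let $A=C^*(G;K)$. Then the unit map $K\to THC_{E_2}(THC(A/K)/K)$ is an equivalence.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm-criterion} with $k=R=K$, $n=1$, and $F=S$.

We have $B^s=C^*(G^{s+1};K)$, with $A$-algebra structure from the last projection and augmentation from the diagonal. The homeomorphism
$$(g_0,\dots,g_s)\mapsto(g_0g_s^{-1},\dots,g_{s-1}g_s^{-1},g_s)$$
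identifies $B^s$ with the base change to $A$ of the augmented $K$-algebra $C^*(G^s;K)$. The latter is a reflexive $E_2$-algebra by Theorem \ref{thm-bidual}, as $G$ is $2$-connected. Since $A$ is a perfect $K$-module, $B^s$ is reflexive by Lemma \ref{lem-basechange}.

The cofiber $A/K$ has homotopy in degrees $\leq-3$. The Hochschild complex filters $V=S^1\otimes A$ with quotients $A\otimes(\Sigma A/K)^{\otimes j}$, so both $V/K$ and $I\simeq V/A$ have homotopy in degrees $\leq-2$. Likewise, $Z=THC(A/K)$ is the limit of a tower with layers $\Rhom_K((\Sigma A/K)^{\otimes j},A)$, so it has homotopy in degrees $\geq-d$, where $d=\dim G$.

The bar resolution filters any $V$-module $Y$ with quotients $V\otimes(\Sigma V/K)^{\otimes j}\otimes Y$. By induction on $s$, it follows that $I^s$ has homotopy in degrees $\leq-2s$. It also follows that $\Rhom_V(I^s,Z)$ is the limit of a tower whose $j$th layer
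$$\Rhom_K\big((\Sigma V/K)^{\otimes j}\otimes I^s,Z\big)$$
has homotopy in degrees $\geq2s+j-d$. So $\Rhom_V(I^s,Z)$ has homotopy in degrees $\geq2s-d$, and the colimit over $s$ vanishes. This is the second hypothesis, since $N(K)=V$.

We conclude that $K^{!!}\simeq\Tot A^{\otimes\bullet+1}$. This totalization is $K$, because $K\to A$ has a retraction.
\end{proof}

The comparison of centers in the next proof is Keller's argument \cite{Kel}; for ring spectra, see also Blumberg and Mandell \cite{BM}.

\begin{lem}\label{lem-reduction}
For every field $K$, there is an equivalence of $E_2$-$K$-algebras
$$THC(T)\wedge K\simeq THC(C^*(G;K)/K).$$
\end{lem}
\begin{proof}
By the proof of Theorem 5.7 of \cite{Kla}, $T\simeq U(T)\wedge_{\Sigma^\infty_+\Omega G}S$. As $G$ is a finite complex, $T$ is a perfect $U(T)$-module. Hence the $E_2$-map $THC(T)\wedge K\to THC((T\wedge K)/K)$, which classifies the base change of the action on $T$, is an equivalence. The composite of $f$ with the map to $B^2GL_1(K)$ is null, because the target is an Eilenberg--MacLane space with homotopy in degree $2$. So $T\wedge K$ is equivalent as an $E_1$-$K$-algebra to $P=\Sigma^\infty_+\Omega G\wedge K$.

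Let $Q=\Rhom_P(K,K)\simeq C^*(G;K)$, so that $K$ is a $(Q,P)$-bimodule. By the Eilenberg--Moore theorem, $P\simeq\Rhom_Q(K,K)$. The category of right $P$-modules is linear over $THC(P/K)$, so the endomorphism algebra $Q$ is an algebra over $THC(P/K)$. This structure is classified by an $E_2$-map
$$THC(P/K)\to THC(Q/K),$$
which commutes with the maps from the two sides to $\Rhom_{Q\otimes P^{op}}(K,K)$. Both of those maps are equivalences, because
$$\Rhom_{P\otimes P^{op}}\big(P,\Rhom_Q(K,K)\big)\simeq\Rhom_{Q\otimes P^{op}}(K,K)\simeq\Rhom_{Q\otimes Q^{op}}\big(Q,\Rhom_P(K,K)\big).$$
So the $E_2$-map is an equivalence.
\end{proof}

\begin{thm}\label{thm-lie}
For every $f$, the unit map $S\to THC_{E_2}(THC(\Omega G^{\Omega f}))$ is an equivalence.
\end{thm}
\begin{proof}
Let $Z=THC(T)$. Call a spectrum $Y$ \emph{good} if the natural map
$$Y\to\Rhom_{U(Z)}(Z,Z\wedge Y)$$
is an equivalence. We must show that $S$ is good. For a field $K$, the target is the center of $Z\wedge K$ over $K$, and the map is its unit. So $K$ is good, by Lemma \ref{lem-reduction} and Proposition \ref{prop-cochains}.

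The good spectra form a thick subcategory. The spectrum $Z\simeq LG^{l(f)-TG}$ is bounded below with finitely generated homology groups, so good spectra are also closed under products and sequential limits of uniformly bounded below spectra. Starting from the spectra $H\ZZ/p$, we find that $H\hat\ZZ=\prod_pH\ZZ_p$ is good. Every rational vector space is a retract of a product of copies of $\QQ$, so $H\QQ$ and $H(\hat\ZZ\otimes\QQ)$ are good. By the arithmetic square, $H\ZZ$ is good. Hence so are the Postnikov sections of $S$, and so is their limit.
\end{proof}

\begin{cor}
If $G$ is nontrivial, the $E_2$ structure on $LG^{l(f)-TG}$ does not extend to an $E_3$ structure.
\end{cor}
\begin{proof}
An $E_3$-ring spectrum is a retract of its $E_2$-center. But $LG^{l(f)-TG}$ has nonzero homotopy in degree $-\dim G$, so it is not a retract of $S$.
\end{proof}

\subsection{Calculations}
We now return to the question in Remark 5.14 of \cite{Kla}. In each case below, Section 5.1 of that paper gives an equivalence of spectra $THC_{E_n}(A)\simeq\Map(X_+,A)$. We give the left side its structure as a center, and the right side the pointwise structure.

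\begin{cor}\label{cor-question}
There is no equivalence of $E_{n+1}$-ring spectra between $THC_{E_n}(A)$ and $\Map(X_+,A)$ in any of the following cases:
\begin{enumerate}
\item $n\in\{1,2\}$, and either $A=H\ZZ/p$ with $X=\Omega^{2-n}S^3$, or $A=H\ZZ_{(p)}$ with $X=\Omega^{2-n}(S^3\langle3\rangle)$;
\item $n\geq1$, and either $A=MO$ with $X=B^{n+1}O$, or $A=MU$ with $X=B^{n+1}U$;
\item $n=1$, and $A$ is the Ravenel spectrum $X(r)$, with $X=SU(r)$ and $r\geq2$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first two cases, $A$ and $\Map(X_+,A)$ are commutative ring spectra. If there were an equivalence, Corollary \ref{cor-sharp} would give $\Map(X_+,A)\simeq A$. Since $A$ is connective, we would have $A^j(X)=0$ for all $j>0$. In the first case this is false, as $X$ is simply connected and not $p$-locally contractible. It is false for $MO$, which has $H\ZZ/2$ as a summand, because $H^{n+1}(B^{n+1}O;\ZZ/2)\neq0$. For $MU$, the space $X$ is a connected cover of $BU$ or of $U$. The Conner--Floyd Chern classes of high degree, or their cohomology suspensions, pull back to classes in $MU^*(X)$ with nonzero image in rational cohomology.

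In the third case, $X(r)$ is the Thom spectrum of a loop map on $\Omega SU(r)$, so the center of $THC(X(r))$ is $S$ by Theorem \ref{thm-lie}. On the other hand, $\Map(SU(r)_+,X(r))$ is an $E_2$-algebra over the commutative ring spectrum $\Map(SU(r)_+,S)$. So the map
$$\Map(SU(r)_+,S)\to\Map(SU(r)_+,X(r))$$
factors through the center of its target. This map is rationally injective, and its source has nonzero rational homotopy in degree $-3$. So the center of the target is not $S$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} D. Ayala and J. Francis, Poincar\'e/Koszul duality, \emph{Comm. Math. Phys.} 365 (2019).
\bibitem{BL} C. Barwick and T. Lawson, Regularity of structured ring spectra and localization in $K$-theory, arXiv:1402.6038.
\bibitem{BM} A. Blumberg and M. Mandell, $E_2$ structures and derived Koszul duality in string topology, \emph{Algebr. Geom. Topol.} 19 (2019).
\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, and V. Ostrik, On braided fusion categories I, \emph{Selecta Math.} 16 (2010).
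\bibitem{DGI} W. Dwyer, J. Greenlees, and S. Iyengar, Duality in algebra and topology, \emph{Adv. Math.} 200 (2006).
\bibitem{Fra} J. Francis, The tangent complex and Hochschild cohomology of $E_n$-rings, \emph{Compos. Math.} 149 (2013).
\bibitem{FP} V. Franjou and T. Pirashvili, On the Mac Lane cohomology for the ring of integers, \emph{Topology} 37 (1998).
\bibitem{Heu} G. Heuts, Koszul duality and a conjecture of Francis--Gaitsgory, preprint, 2024.
\bibitem{Kel} B. Keller, Derived invariance of higher structures on the Hochschild complex, preprint, 2003.
\bibitem{Kla} I. Klang, The factorization theory of Thom spectra and twisted non-abelian Poincar\'e duality, \emph{Algebr. Geom. Topol.} 18 (2018), arXiv:1606.03805.
\bibitem{KW} L. Kong and X.-G. Wen, Braided fusion categories, gravitational anomalies, and the mathematical framework for topological orders in any dimensions, arXiv:1405.5858.
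\bibitem{KWZ} L. Kong, X.-G. Wen, and H. Zheng, Boundary-bulk relation for topological orders as the functor mapping higher categories to their centers, arXiv:1502.01690.
\bibitem{DAGX} J. Lurie, \emph{Derived Algebraic Geometry X: Formal Moduli Problems}, 2011.
\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MR} M. Mahowald and C. Rezk, Brown--Comenetz duality and the Adams spectral sequence, \emph{Amer. J. Math.} 121 (1999).
\bibitem{Mat} A. Mathew, The homology of $tmf$, \emph{Homology Homotopy Appl.} 18 (2016).
\bibitem{MNN} A. Mathew, N. Naumann, and J. Noel, Nilpotence and descent in equivariant stable homotopy theory, \emph{Adv. Math.} 305 (2017).
\bibitem{Mug1} M. M\"uger, From subfactors to categories and topology II, \emph{J. Pure Appl. Algebra} 180 (2003).
\bibitem{Mug2} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} 87 (2003).
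\bibitem{Toe} B. To\"en, Operations on derived moduli spaces of branes, arXiv:1307.0405.
\end{thebibliography}

\end{document}
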